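\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cC}{\mathscr C}
\newcommand{\cP}{\mathscr P}
\newcommand{\cE}{\mathscr E}
\newcommand{\cB}{\mathscr B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bj}{\mathbf j}
\newcommand{\stage}[2]{\par\medskip\noindent\underline{Stage #1}: #2\par}

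\begin{document}

\title[Almost free Whitehead groups]{The first cardinal at which all almost free groups are Whitehead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume GCH. Let $\kappa$ be the first cardinal such that non-free $\kappa$-free abelian groups of cardinality $\kappa$ exist and are all Whitehead. We show, relative to $\omega_1$ supercompact cardinals, that $\kappa$ can be accessible: it can be $\theta^{+\omega_1+1}$ with $\theta$ inaccessible. This answers Problem F4 of Eklof and Mekler. We also prove the matching restriction: $\kappa$ is either inaccessible, or the successor of a singular cardinal of uncountable cofinality lying above an inaccessible.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An abelian group $G$ is \emph{Whitehead} if every extension $0\to\bbZ\to\hat G\to G\to0$ splits. It is \emph{$\kappa$-free} if its subgroups with fewer than $\kappa$ generators are free, and \emph{$\kappa$-almost free} if also $|G|\le\kappa$. Our general reference is \cite{EM}. We study the statement
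\begin{enumerate}
\item[$\boxdot_\kappa$] some $\kappa$-almost free group is not free, but all of them are Whitehead.
\end{enumerate}
Martin's Axiom with $2^{\aleph_0}>\aleph_2$ implies $\boxdot_{\aleph_2}$ (see \cite[Ch.~XII]{EM}). G\"obel asked whether $\boxdot_\kappa$ can ever hold under GCH.

G\"obel and Shelah \cite{GS} showed that GCH refutes it at each $\aleph_n$, and sketched extensions to $\aleph_{\omega+1}$ and some larger cardinals. Shelah \cite{Sh587} forced GCH together with $\boxdot_\kappa$ for an inaccessible $\kappa$. In \cite{Sh914} he proved that, under GCH, $\boxdot_\kappa$ makes $\kappa$ inaccessible \emph{provided that all Whitehead groups of cardinality $<\kappa$ are free}. He left open the following, which is Problem F4 of \cite{EM} in the form given in \cite[0.4]{Sh914}.

\begin{question}
Under GCH, can the first cardinal satisfying $\boxdot_\kappa$ be accessible?
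\end{question}

The answer is yes. By Theorem \ref{con} this cardinal can be $\theta^{+\omega_1+1}$ for an inaccessible $\theta$. By Theorem \ref{main}, if it is accessible then it is at least $\theta^{+\omega_1+1}$ for some inaccessible $\theta$, so the distance from $\theta$ is optimal. Theorem \ref{main}(1) assumes nothing about smaller groups, and it contains the theorem of \cite{Sh914}: under Shelah's proviso the cardinal $\theta$ it provides must be $\kappa$. We do not claim that the large cardinal hypothesis of Theorem \ref{con} is optimal.

Several of the tools have precedents. The classes $\cC_D$ and the presentations in \ref{build} are relatives of the freeness types and resolutions of \cite{GS}. The pigeonhole argument in \ref{build}(2) is from \cite[\S1]{Sh667}. Slices are a form of Hill's lemma, see \cite{GT,Cox}. Claim \ref{free} extends an argument known for $\omega$-ladders \cite{FSSU}. Two-dimensional ladders, and the passage to a set of reflection points, occur in \cite{MS,Sh1008}, and the gain of freeness under products in \cite{Sh883}. The iteration in \ref{force} and the use of trees of conditions follow \cite{Sh587}. The main new points are the extraction of almost free ladder systems from arbitrary almost free groups (\ref{extract}), and the survival of a non-Whitehead group through that iteration (\ref{force}(3)).

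\begin{convention}
All groups are abelian. We write $S^\kappa_\sigma=\{\delta<\kappa:\cf\delta=\sigma\}$. A \emph{filtration} of a $\kappa$-almost free group is a continuous chain $\langle G_\alpha:\alpha<\kappa\rangle$ of subgroups of size $<\kappa$ exhausting it. We put $\Gamma(G)=\{\alpha:G/G_\alpha$ is not $\kappa$-free$\}$, which is well defined modulo clubs.
\end{convention}

\begin{definition}
1) $\Inc$ is the class of regular $\nu\ge\aleph_0$ for which there is a non-free $\nu$-almost free group.

\noindent 2) A group is \emph{filtered by} a class if it is the union of a continuous chain, starting with $0$, whose successive quotients are in the class. $\cC_\nu$ is the class of groups filtered by $\nu$-almost free groups. For a finite set $D$ of regular cardinals, $\cC_D=\bigcap_{\nu\in D}\cC_\nu$.
\end{definition}

The class $\cC_\nu$ contains the free groups, consists of $\nu$-free groups, and is closed under subgroups and filtering. If it has a non-free member then $\nu\in\Inc$. Note that $\aleph_0\in\Inc$ and that $\cC_{\aleph_0}$ is the class of torsion-free groups.

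\begin{definition}
Let $\kappa>\aleph_0$ be regular and let $S\subseteq\kappa$ consist of limit ordinals.

\noindent 1) A \emph{system} on $S$ consists of an infinite set $I$ with $|I|<\kappa$, a proper ideal $J$ on $I$, and functions $\eta_\delta:I\to\delta$ for $\delta\in S$. For $W\subseteq S$ let
\[O(\delta,W)=\{u\in I:\eta_\delta(u)=\eta_\varepsilon(u)\text{ for some }\varepsilon\in W\}.\]
2) $W\subseteq S$ is \emph{free} if it has a well-ordering $\prec$ with $O(\delta,\{\varepsilon:\varepsilon\prec\delta\})\in J$ for all $\delta\in W$. The system is \emph{almost free} if every $W$ of size $<\kappa$ is free.

\noindent 3) The system is \emph{separated} if $O(\delta,W)\in J$ whenever $\delta\notin W$ and either $|W|<|I|$ or $\sup W<\delta$.

\noindent 4) For an upward closed family $\cP$ of subsets of $I$, $R(\cP)$ is the set of $\gamma<\kappa$ with $\cf\gamma>|I|$ such that every club $C\subseteq\gamma$ contains some $\delta\in S$ with $O(\delta,C\cap S\cap\delta)\in\cP$. We write just $R$ when $\cP$ is the family of $J$-positive sets.

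\noindent 5) $I_\emptyset$ is a singleton and $J_\emptyset=\{\emptyset\}$. If $\nu=\max D$, then $I_D=\nu\times I_{D\setminus\{\nu\}}$, and $O\in J_D$ iff the $i$-th section of $O$ is in $J_{D\setminus\{\nu\}}$ for all large $i<\nu$. A \emph{$D$-system} is a system with $(I,J)=(I_D,J_D)$.

\noindent 6) Let $\mu$ be singular and $\tau=\cf\mu$. A \emph{matrix} is a family $\langle a(\beta,j):\beta<\mu^+,j<\tau\rangle$ such that the sets $a(\beta,j)$ increase with $j$ to $\beta$, $\sup_\beta|a(\beta,j)|<\mu$ for each $j$, and $\alpha\in a(\beta,j)$ implies $a(\alpha,j)\subseteq a(\beta,j)$. A matrix can be built by recursion on $\beta$.
\end{definition}

\begin{fact}\label{facts}
1) (Singular compactness; \cite[IV.3, XII.1.14]{EM}, \cite[7.29]{GT}.) Let $|A|$ be singular. If all subgroups of smaller cardinality are free, or all are in $\cC_\nu$ where $\nu<|A|$, then the same holds for $A$.

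\noindent 2) (\cite[IV.1]{EM}.) For regular $\kappa>\aleph_0$, a $\kappa$-almost free $G$ is free iff $\Gamma(G)$ is non-stationary.

\noindent 3) (\cite[XII.1]{EM}.) The class of Whitehead groups is closed under subgroups and filtering.

\noindent 4) (\cite[XII.1.10]{EM}.) Suppose the weak diamond holds on $S\subseteq\kappa$, $G$ is $\kappa$-almost free, and $G_{\delta+1}/G_\delta$ is not Whitehead for $\delta\in S$. Then $G$ is not Whitehead.

\noindent 5) (\cite{DS,Gr}.) Assume GCH and let $\mu$ be regular. The weak diamond holds on every club of $\mu^+$, and $\diamondsuit_S$ holds for every stationary $S\subseteq S^{\mu^+}_\sigma$ with $\sigma<\mu$.
\end{fact}

By (1), the least cardinality of a non-free subgroup of a non-free torsion-free group belongs to $\Inc$.

\section{Where the first such cardinal can lie}

\begin{theorem}\label{main}
(GCH) Assume $\boxdot_\kappa$.

\noindent 1) There is an inaccessible $\theta\le\kappa$ such that some $\theta$-almost free Whitehead group is not free, and $\diamondsuit_S$ fails for some stationary $S\subseteq\theta$.

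\noindent 2) If $\kappa$ is the first cardinal satisfying $\boxdot_\kappa$ and is not inaccessible, then $\kappa=\mu^+$ with $\aleph_0<\cf\mu<\mu$. Hence $\kappa\ge\theta^{+\omega_1+1}$ for $\theta$ as in (1).
\end{theorem}

\begin{proof}
We use Claims \ref{extract} and \ref{build}, proved below. By \ref{facts}(1), $\kappa\in\Inc$.

\stage{A}{One step.}
Let $\lambda\in\Inc$ be uncountable and let $D_0\subseteq\Inc\cap\lambda$ be finite. Apply \ref{extract} to $\lambda$. In its case (A), suppose that $\cC_{D\cup D_0}$ has a non-Whitehead member of size $<\lambda$. In its case (B), suppose that $\cC_{D_0}$ has a non-Whitehead $\delta$-almost free member for all large $\delta\in S$. Then \ref{build} gives a non-free $\lambda$-almost free $G\in\cC_{D_0}$. By \ref{facts}(4) and \ref{build}(2) we can take $G$ non-Whitehead, unless $\lambda$ is inaccessible and $\diamondsuit_S$ fails.

\stage{B}{Part (1).}
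Suppose there is no such $\theta$. We show by induction on $\lambda\in\Inc$, $\lambda\le\kappa$, that for every finite $D_0\subseteq\Inc\cap\lambda$ there is a non-Whitehead $\lambda$-almost free group in $\cC_{D_0}$. For $\lambda=\aleph_0$ take $\mathbb Q$. For larger $\lambda$ the induction hypothesis supplies what Stage A needs. If the resulting $G$ were Whitehead, $\lambda$ would serve as $\theta$. The case $\lambda=\kappa$ contradicts $\boxdot_\kappa$.

\stage{C}{Part (2).}
Otherwise \ref{extract}(A) holds with $\sigma\in D\subseteq\{\sigma,\aleph_0\}$ for some $\sigma\in\Inc\cap\kappa$. As $\boxdot_\sigma$ fails, there is a non-Whitehead $\sigma$-almost free group, and it lies in $\cC_D$. Stage A with $D_0=\emptyset$ contradicts $\boxdot_\kappa$.
\end{proof}

From now on a \emph{model} is an elementary submodel of a large $(H(\Omega),\in,<^*)$. For models $N\subseteq N'$ and a group $X\in N$, the \emph{slice} of $X$ is $\bar X=(X\cap N')/(X\cap N)$. We also count $X\cap N'$ as a slice; requirements on $N$ then refer to $N'$.

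If $|X|>\rho\ge\aleph_0$, then $X$ is covered by a continuous chain of models of size $<|X|$ which include $\rho+1$ and any $\rho$ given parameters. So $X$ is filtered by smaller slices. We call an induction on cardinality along these lines \emph{slicing}.

\begin{claim}\label{slice}
Taking slices is exact. It commutes with direct sums and unions of chains indexed by subsets of $N$. It preserves freeness, and preserves $\cC_\nu$ if $\nu+1\subseteq N$.
\end{claim}

\begin{proof}
All but the last assertion follow directly from elementarity. Let $\langle A_\gamma\rangle\in N$ witness $A\in\cC_\nu$. The images of the groups $A_\gamma\cap N'$ form a continuous chain in $\bar A$. Its quotient at $\gamma$ is $A_{\gamma+1}/A_\gamma$ if $\gamma\in N'\setminus N$, and $0$ otherwise.
\end{proof}

\begin{claim}\label{limit}
Let $\nu$ be regular and $K_j\subseteq K\subseteq H$ for $j<\nu$. Suppose that each $H/K_j$ is free and each $x\in K$ lies in $K_j$ for all large $j$. Then $H/K\in\cC_\nu$.
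\end{claim}

\begin{proof}
By slicing we may assume $|H|\le\nu$. If a subgroup $X\subseteq H$ has fewer than $\nu$ generators, then $X\cap K=X\cap K_j$ for large $j$. So $X/(X\cap K)$ embeds in $H/K_j$, and $H/K$ is $\nu$-free.
\end{proof}

Let $E\subseteq K\subseteq H$ be groups and let $\nu>\aleph_0$ be regular. Call $E$ \emph{$\nu$-absorbed} if there are a free group $L$, an increasing chain $\langle L_\xi:\xi<\nu\rangle$ with union $L$, a stationary $U\subseteq\nu$ and homomorphisms $\pi_\xi:H\to L$ for $\xi\in U$ such that:
\begin{itemize}
\item $\pi_\xi^{-1}(L_\xi)\subseteq K$;
\item for each $x\in E$ there are $l^x_\zeta\in L$ $(\zeta<\nu)$ such that $\pi_\xi(x)$ is in the span of $\{l^x_\zeta:\zeta<\xi\}$ for all but non-stationarily many $\xi\in U$.
\end{itemize}
It is enough to check the second condition on generators of $E$. Call $E$ \emph{negligible} if it is $\nu$-absorbed for infinitely many $\nu$, or for some $\nu\notin\Inc$.

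\begin{claim}\label{descent}
A torsion-free $H/K$ is free in each of the following cases.

\noindent 1) $K$ is negligible.

\noindent 2) There are a regular $\tau\notin\Inc$, a cardinal $\rho\ge\tau$ and a family $\cE$ of at most $\rho$ negligible subgroups with this property: each subset of $K$ of size $\le\rho$ is the union of an increasing $\tau$-chain of sets, each included in a member of $\cE$.
\end{claim}

\begin{proof}
First we show
\begin{enumerate}
\item[$(*)_1$] if $E$ is $\nu$-absorbed and $\nu>|H|$, there is $K'$ with $E\subseteq K'\subseteq K$ and $H/K'$ free; conversely, such a $K'$ makes $E$ $\nu$-absorbed for every $\nu$.
\end{enumerate}
Fix a basis of $L$. Let $Y_\xi$ be the span of the basis elements occurring in the $l^x_\zeta$ with $x\in E$, $\zeta<\xi$. Then $Y_\xi\subseteq L_\xi$ for club many $\xi$, so $K'=\pi_\xi^{-1}(Y_\xi)$ works for some $\xi\in U$. For the converse take $L=\bigoplus_{\zeta<\nu}H/K'$ and $L_\xi=\bigoplus_{\zeta<\xi}H/K'$, and let $\pi_\xi$ be the quotient map onto the $\xi$-th summand.

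\begin{enumerate}
\item[$(*)_2$] Let $H/K$ be non-free, $\rho$ infinite, and $\cE$ a family of at most $\rho$ negligible subgroups. By passing finitely often to subgroups and slices, we can arrange $|H|\le\rho$ and $|H|\in\Inc$, keeping $H/K$ non-free and the members of $\cE$ negligible.
\end{enumerate}
Being $\nu$-absorbed is preserved on intersecting with a subgroup of $H$. By \ref{slice} it is also preserved by slices, if $N$ includes $\nu+1$ and contains the witnesses. Pass to a subgroup so that $\lambda=|H|\in\Inc$, and suppose $\lambda>\rho$. If $E\in\cE$ is $\nu$-absorbed for some $\nu>\lambda$, fix $K'$ as in $(*)_1$. Otherwise, since $\lambda\in\Inc$, countably many $\nu<\lambda$ witness that $E$ is negligible. The cardinals so chosen for all $E$ are bounded in $\lambda$. Slice by models which include them and contain all the witnesses. Some slice of $H/K$ is non-free, and the corresponding slice of $H$ is smaller than $\lambda$. Repeating this proves $(*)_2$.

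For (1), apply $(*)_2$ with $\cE=\{K\}$ and $\rho=\aleph_0$. Then $(*)_1$ makes $H/K$ free, a contradiction.

For (2), note that the covering hypothesis passes to subgroups and slices. After one application of $(*)_2$, $K$ is the union of an increasing $\tau$-chain of negligible subgroups. Apply $(*)_2$ to this chain. Now $|H|\le\tau$ and $|H|\in\Inc$, so $|H|<\tau$. Hence $K$ is a member of the chain, contradicting (1).
\end{proof}

\begin{claim}\label{free}
A separated system with $R=\emptyset$ is almost free. Hence a separated system with non-stationary $R$ becomes almost free on intersecting $S$ with a club. Also, if $S\subseteq S^\kappa_\nu$ does not reflect, then any increasing cofinal maps $\eta_\delta:\nu\to\delta$ form an almost free $\{\nu\}$-system.
\end{claim}

\begin{proof}
We show by induction on $\beta<\kappa$ that $S\cap\beta$ is free. At a successor step put the new point first.

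Let $\beta$ be a limit, $\nu=\cf\beta$ and $\rho=|I|$. Let $C=\{\beta_\xi:\xi<\nu\}$ be a club of $\beta$, listed increasingly with $\beta_0=0$. If $\nu>\rho$, choose $C$ to witness $\beta\notin R$. Fix well-orderings showing that each $S\cap\beta_\xi$ is free. All models below contain these data and include $I$.
\begin{enumerate}
\item[$(*)$] If $\xi\in N$ and $\delta\in(S\cap\beta_\xi)\setminus N$, then $O(\delta,S\cap N)\in J$.
\end{enumerate}
Indeed, if $\eta_\delta(u)\in N$, then the first $\varepsilon$ in the well-ordering of $S\cap\beta_\xi$ with $\eta_\varepsilon(u)=\eta_\delta(u)$ lies in $N$. So it precedes $\delta$.

Take $N$ of size $\nu+\rho$ with $\nu\subseteq N$. It suffices to prove that $W=S\cap\beta\cap N$ is free. For we can then list $W$ first, and the rest of $S\cap\beta$ interval by interval of $C$, using the fixed well-orderings. This works by $(*)$ and separation.

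If $\nu\le\rho$, list $W$ in type $\le\rho$ and use separation. If $\nu>\rho$, write $N$ as the union of a continuous chain of models $N_\zeta$ $(\zeta<\nu)$ of size $<\nu$. Each $W\cap N_\zeta$ is bounded in $\beta$, hence free. So it is enough to see that $O(\delta,W\cap N_\zeta)\in J$ for $\delta\in W\setminus N_\zeta$. Let $\gamma=\sup(N_\zeta\cap\beta)\in C$. For $\delta<\gamma$ use $(*)$, and for $\delta>\gamma$ use separation. For $\delta=\gamma$, elementarity gives $O(\delta,W\cap N_\zeta)\subseteq O(\delta,C\cap S\cap\delta)\in J$.
\end{proof}

\begin{claim}\label{finite}
(GCH) Let $\kappa$ be regular, $G$ be $\kappa$-almost free, and $T\subseteq S^\kappa_\sigma$ be stationary. Suppose that $G/G_\delta$ has a non-free subgroup of infinite size $\chi$ for each $\delta\in T$, where $(\chi+\sigma)^+<\kappa$. Put $D=\{\sigma,\cf\mu\}$ if $\kappa=\mu^+$ with $\mu$ singular, and $D=\{\sigma\}$ otherwise. Then some stationary $S\subseteq T$ carries a separated $D$-system for which $\{\cf\gamma:\gamma\in R\}$ is a finite subset of $\Inc$.
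\end{claim}

\begin{proof}
Let $G$ have universe $\kappa$. Shrink $T$ to a stationary $S$ on which $G_\delta=\delta$ is pure and the following holds. There are fixed groups $K\subseteq H$, with $|H|=\chi$ and $H/K$ non-free, and embeddings $\pi_\delta:H\to G$ with $\pi_\delta^{-1}(G_\delta)=K$. Moreover $\pi_\delta(H)\subseteq G_\varepsilon$ for $\delta<\varepsilon$ in $S$. Let $\langle\delta_i:i<\sigma\rangle$ increase to $\delta$.

If $\kappa$ is not the successor of a singular, put $K_i=\pi_\delta^{-1}[\delta_i]$ and $\eta_\delta(i)=(\delta_i,\pi_\delta\rest K_i)$.

If $\kappa=\mu^+$ and $\tau=\cf\mu<\mu$, fix a matrix and distinct functions $f_\delta:\tau\to\mu$. For $i<\sigma$ and $j<\tau$ put
\[
K_{i,j}=\begin{cases}\pi_\delta^{-1}[a(\delta_i,j)]&\text{if }\sigma>\tau,\\ \pi_\delta^{-1}[\bigcup_{i'\le i}a(\delta_{i'},j)]&\text{if }\sigma\le\tau.\end{cases}
\]
The value of $\eta_\delta$ at the index with coordinates $i,j$ is $(\delta_i,f_\delta\rest j,\pi_\delta\rest K_{i,j})$. When $\sigma=\tau$ we use only $j=i$.

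In both cases shrink $S$ so that the sets $K_u$ $(u\in I_D)$ do not depend on $\delta$. By GCH, for each $\alpha<\kappa$ fewer than $\kappa$ of the values have $\delta_i\le\alpha$; in the singular case this uses $\mu^{<\tau}=\mu$. So, after intersecting $S$ with a club, one injective coding turns the values of each $\eta_\delta$ into ordinals below $\delta$. The entries $\delta_i$ and $f_\delta\rest j$ make the system separated. Each $x\in K$ lies in $K_u$ for $J_D$-almost all $u$.

The following holds for any system on $S$ in which $\eta_\delta(u)$ determines $\pi_\delta\rest K_u$:
\begin{enumerate}
\item[$\circledast$] if $X\subseteq\bigcup_{u\in e}K_u$ for every $e\in\cP$, and $\gamma\in R(\cP)$, then the span of $X$ is $(\cf\gamma)$-absorbed.
\end{enumerate}
To see this, list a club $C\subseteq\gamma$ as $\langle\gamma_\xi:\xi<\cf\gamma\rangle$. The set $U$ of $\xi$ with $\gamma_\xi\in S$ and $O(\gamma_\xi,C\cap S\cap\gamma_\xi)\in\cP$ is stationary. The group $L=\sum_{\delta\in C\cap S}\pi_\delta(H)$ has size $<\kappa$, so it is free. Use $L_\xi=L\cap G_{\gamma_\xi}$, the maps $\pi_{\gamma_\xi}$, and $l^x_\zeta=\pi_{\gamma_\zeta}(x)$ (or $0$ if $\gamma_\zeta\notin S$).

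Thus $K$ is $(\cf\gamma)$-absorbed for all $\gamma\in R$. By \ref{descent}(1), $K$ is not negligible, and the claim follows.
\end{proof}

\begin{claim}\label{extract}
(GCH) For uncountable $\kappa\in\Inc$, one of the following holds.
\begin{enumerate}
\item[(A)] Some stationary $S\subseteq\kappa$ carries an almost free $D$-system, with $D\subseteq\Inc\cap\kappa$ finite and non-empty. Unless $\kappa=\mu^+$ with $\aleph_0<\cf\mu<\mu$, the set $D$ has at most one uncountable member. If $\kappa$ is the successor of a regular, the weak diamond holds on $S$.
\item[(B)] $\kappa$ is inaccessible and some stationary $S\subseteq\Inc\cap\kappa$ does not reflect.
\end{enumerate}
\end{claim}

\begin{proof}
\mbox{}\stage{A}{Two easy cases.}
Suppose $\kappa=\mu^+$ with $\mu\in\Inc$. For limit $\delta\in[\mu,\kappa)$ choose distinct $r_\delta\in{}^\mu2$, and let $\eta_\delta(i)<\mu$ code $r_\delta\rest i$. Listing any $\le\mu$ points in type $\le\mu$ shows that this $\{\mu\}$-system is almost free, so (A) holds. With \ref{build}(1), whose proof does not use the present claim, this also gives the known fact that $\Inc$ is closed under successors.

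So we assume $\mu\notin\Inc$ if $\kappa=\mu^+$. Every $S$ found below lies in one cofinality from $\Inc$, so the weak diamond clause follows from \ref{facts}(5).

If some stationary subset of $S^\kappa_\nu$ with $\nu\in\Inc$ does not reflect, (A) holds by \ref{free}. So assume that there is no such set, and that (B) fails. Then for every system:
\begin{enumerate}
\item[$(*)$] if, outside a non-stationary set, the members of $R(\cP)$ have finitely many cofinalities, all in $\Inc$, then $R(\cP)$ is non-stationary.
\end{enumerate}
Otherwise take the largest $\nu$ with $R(\cP)\cap S^\kappa_\nu$ stationary, and a club $C_*$ avoiding the members of $R(\cP)$ of larger cofinality. If $C$ witnesses $\gamma\notin R(\cP)$, then no limit point of $C$ is in $R(\cP)$. Hence $R(\cP)\cap S^\kappa_\nu\cap C_*$ does not reflect, contrary to our assumption.

\stage{B}{Small non-free quotients.}
Let $G$ be $\kappa$-almost free and non-free, with a filtration by infinite pure subgroups. If $\Gamma(G)$ contains an end segment, let $T=\Gamma(G)\cap S^\kappa_{\aleph_0}$. Otherwise let $T$ consist of the members of $\Gamma(G)$ which are limits of non-members. Then $T$ is stationary. For $\delta\in T$, every subgroup of $G/G_\delta$ of size $<\kappa$ is in $\cC_{\cf\delta}$; in the second case this is by \ref{limit}.

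Let $\chi_\delta\in\Inc$ be the least size of a non-free subgroup of $G/G_\delta$. It follows that $\cf\delta\in\Inc$ and $\cf\delta\le\chi_\delta$. Also $\chi_\delta\le|G_\delta|$, because in any free group including $G_\delta$ it lies in a summand of size $|G_\delta|$. So if $\kappa=\mu^+$, then $\chi_\delta<\mu$.

Let $\kappa$ be inaccessible. The set $\{\delta\in T:\chi_\delta=\delta\}$ consists of regular cardinals, so it does not reflect at singular ordinals. After intersecting with a club it does not reflect at regular $\gamma$ either, by \ref{facts}(2) for the free group $G_\gamma$. As (B) fails, this set is non-stationary, and Fodor's lemma applies to $\chi_\delta$.

In either case we may assume that $\chi_\delta=\chi$ and $\cf\delta=\sigma\in\Inc$ are constant on $T$. By \ref{finite}, $(*)$ and \ref{free} we get an almost free $D$-system on a stationary set, with $D$ as in \ref{finite}. This proves (A), unless $\kappa=\mu^+$ with $\mu$ singular and $\tau=\cf\mu\notin\Inc$.

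\stage{C}{The remaining case.}
Here $\sigma\ne\tau$. Keep the notation of the proof of \ref{finite}. For $j<\tau$ let $\eta^j_\delta(i)$, $i<\sigma$, code $(\delta_i,\pi_\delta\rest K_{i,j})$ below $\delta$. This system is separated for any proper ideal containing the bounded subsets of $\sigma$. For $e\subseteq\sigma$ let $K^{j,e}$ be the span of $\bigcup_{i\in e}K_{i,j}$.

Suppose $\sigma<\tau$. By \ref{descent}(2) some $K^{j,\sigma}$ is not negligible. The sets $K_{i,j}$ increase with $i$. So $\circledast$, $(*)$ and \ref{free} show that $\eta^j$, restricted to a club, is an almost free $\{\sigma\}$-system.

Suppose $\sigma>\tau$. Let $J_j$ be the $\sigma$-complete ideal on $\sigma$ generated by the bounded sets and the sets $e$ with $K^{j,e}$ negligible. Some $J_j$ is proper. Otherwise, for each $j$, fewer than $\sigma$ such sets $e$ cover an end segment of $\sigma$. The corresponding groups $K^{j,e}$ form a family of size $<\sigma$. Any $X\subseteq K$ of size $<\sigma$ equals $\bigcup_j(X\cap K_{i,j})$ for all large $i$, so \ref{descent}(2) would make $H/K$ free.

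Fix $j$ with $J=J_j$ proper, and consider $\eta^j$ with the ideal $J$. For $e\notin J$ let $\cP_e$ be the family of supersets of $e$. By $\circledast$ and $(*)$, $R(\cP_e)$ is non-stationary. There are only $\sigma^+$ sets $e$. By intersecting $\sigma^+$ clubs, each $\gamma\in R$ with $\cf\gamma>\sigma^+$ lies in some $R(\cP_e)$. So almost all members of $R$ have cofinality $\sigma^+\in\Inc$, and $R$ is non-stationary by $(*)$. By \ref{free} we may assume that $\eta^j$ is almost free modulo $J$.

List $J$ as $\langle e_\alpha:\alpha<\sigma^+\rangle$. Write each $\alpha<\sigma^+$ as an increasing union of sets $x_{\alpha,i}$ $(i<\sigma)$ of size $<\sigma$. Choose $k(\alpha,i)\in\sigma\setminus\bigcup\{e_{\alpha'}:\alpha'\in x_{\alpha,i}\}$. Then $k^{-1}[e]\in J_{\{\sigma^+,\sigma\}}$ for all $e\in J$. So the maps $\eta^j_\delta\circ k$ form an almost free $\{\sigma^+,\sigma\}$-system.
\end{proof}

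\begin{claim}\label{build}
(GCH) 1) Let a stationary $S\subseteq\kappa$ carry an almost free $D$-system, and let $A\in\cC_D$ have size $<\kappa$. There is a $\kappa$-almost free $G$, filtered by free groups and copies of $A$, such that $A$ embeds in $G_{\delta+1}/G_\delta$ for $\delta\in S$.

\noindent 2) If moreover $\kappa=\mu^+$ with $\mu$ singular, and $A$ is not Whitehead, then $G$ can be chosen non-Whitehead.

\noindent 3) Let $\kappa$ be inaccessible, $S\subseteq\kappa$ a non-reflecting set of uncountable regular cardinals, and $A_\delta$ a $\delta$-almost free group for $\delta\in S$. Then the conclusion of (1) holds with the groups $A_\delta$ in place of $A$.
\end{claim}

\begin{proof}
1) We first find a suitable presentation:
\begin{enumerate}
\item[$\otimes$] $A=F/\langle B\rangle$ with $F$ free of size $<\kappa$ and $B$ independent, and there is $u:B\to I_D$ such that $F/\langle b:u(b)\in O\rangle$ is free for all $O\in J_D$.
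\end{enumerate}
Suppose $A$ is filtered by groups $F^\gamma/\langle B^\gamma\rangle$. Lifting generators and relations gives a presentation with $F=\bigoplus F^\gamma$ and $B=\bigcup B^\gamma$, where each $b\in B^\gamma$ is modified by an element of $\bigoplus_{\gamma'<\gamma}F^{\gamma'}$. For any $B'\subseteq B$, the group $F/\langle B'\rangle$ is then filtered by the groups $F^\gamma/\langle B'\cap B^\gamma\rangle$.

We prove $\otimes$ by induction on $|D|$, the case $D=\emptyset$ being trivial. Let $\nu=\max D$. By slicing and the last paragraph we may assume $|A|\le\nu$. Write $A$ as the union of a continuous chain $\langle A_i:i<\nu\rangle$ of groups with fewer than $\nu$ generators, with $A_0=0$ and $A_{i+1}/A_i\in\cC_{D\setminus\{\nu\}}$. Combine presentations $(F^i,B^i,u_i)$ of these quotients, and put $u(b)=(i,u_i(b))$ on $B^i$.

Suppose the sections of $O$ are in $J_{D\setminus\{\nu\}}$ from $i_0$ on. In the chain filtering $F/\langle b:u(b)\in O\rangle$, the $i_0$-th term is an extension of a free group by the free group $A_{i_0}$, and all later quotients are free. This proves $\otimes$.

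Let $Z=\bigoplus\{Z_{\beta,b}:\beta<\kappa,b\in B\}$, where the $Z_{\beta,b}$ are free of a fixed non-zero rank $<\kappa$. For $\delta\in S$ and $b\in B$, let $\varphi_\delta(b)$ generate a non-zero summand of $Z_{\eta_\delta(u(b)),b}$. Take copies $F_\delta$ of $F$, and put
\[G=\Big(Z\oplus\bigoplus_{\delta\in S}F_\delta\Big)\Big/\langle b_\delta-\varphi_\delta(b):\delta\in S,\ b\in B\rangle.\]
Let $G_\alpha$ be generated by the $Z_{\beta,b}$ and $F_\delta$ with $\beta,\delta<\alpha$. Then $G_{\alpha+1}/G_\alpha$ is free for $\alpha\notin S$, and is the sum of $A$ and a free group for $\alpha\in S$.

To see that $G$ is $\kappa$-free, let $W\subseteq S$ be free. Adjoin the groups $F_\delta$, $\delta\in W$, in the given order, each with the summands $Z_{\beta,b}$ which it uses. The quotient at step $\delta$ is the sum of a free group and $F/\langle b:u(b)\in O(\delta,\{\varepsilon:\varepsilon\prec\delta\})\rangle$, so it is free. Hence $Z+\sum_{\delta\in W}F_\delta$ is free.

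\smallskip\noindent 2) Fix a homomorphism $g:\langle B\rangle\to\bbZ$ which does not extend to $F$, and a matrix. Let $\mathscr H$ be the set of functions $I_D\to\cf\mu$, and let $\Lambda=\bbZ^{\mathscr H\times B}$. So $|\Lambda|<\mu$. List the functions $\mu\to\Lambda$ as $\langle c_\alpha:\alpha<\kappa\rangle$. As $\mu$ is a strong limit, for each $\delta$ and $j$ there are distinct $\varepsilon(\delta,j),\varepsilon'(\delta,j)<\mu$ at which each $c_\alpha$, $\alpha\in a(\delta,j)$, takes equal values.

Give $Z_{\beta,b}$ the basis $\{z_{\beta,b,\varepsilon}:\varepsilon<\mu\}$. For $h\in\mathscr H$ define $G^h$ as above, using
\[\varphi^h_\delta(b)=z_{\beta,b,\varepsilon(\delta,j)}-z_{\beta,b,\varepsilon'(\delta,j)},\qquad \beta=\eta_\delta(u(b)),\quad j=h(u(b)).\]
Suppose every $G^h$ is Whitehead. Then there are homomorphisms $f^h:Z\to\bbZ$ such that $g+f^h\circ\varphi^h_\delta$ extends to $F$ for all $\delta\in S$. Let $\alpha(\beta)$ be an index of the function $\varepsilon\mapsto\langle f^h(z_{\beta,b,\varepsilon}):h,b\rangle$. Take $\delta\in S$ closed under $\beta\mapsto\alpha(\beta)$, and $h$ with $\alpha(\eta_\delta(v))\in a(\delta,h(v))$ for all $v\in I_D$. Then $f^h\circ\varphi^h_\delta=0$, so $g$ extends to $F$, a contradiction.

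\smallskip\noindent 3) This is Eklof's construction. We build free groups $G_\alpha$ of size $\le|\alpha|+\aleph_0$, with $G_\beta/G_\alpha$ free whenever $\alpha\notin S$, adding a summand $\bbZ$ at every successor step. At limits the requirements persist, by using a club disjoint from $S$.

Let $\delta\in S$. The proof of $\otimes$ gives $A_\delta=F/K$ with $K=\bigoplus_{i<\delta}K_i$, $|K_i|<\delta$, and each $F/\bigoplus_{i'<i}K_{i'}$ free. Take a sufficiently sparse club $\{\delta_i:i<\delta\}$ of $\delta$ disjoint from $S$. Identify $K_i$ with a summand of a complement of $G_{\delta_i}$ in $G_{\delta_{i+1}}$. Then $G_\delta=K\oplus Y$ for a suitable $Y$, and we put $G_{\delta+1}=F\oplus Y\oplus\bbZ$. Each $G_{\delta+1}/G_{\delta_i}$ is free, as required.
\end{proof}

\section{The first such cardinal can be accessible}

\begin{theorem}\label{con}
Assume GCH and that there are $\omega_1$ supercompact cardinals, the least being $\theta$. In some forcing extension GCH holds, $\theta$ is inaccessible, and $\theta^{+\omega_1+1}$ is the first cardinal $\kappa$ satisfying $\boxdot_\kappa$.
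\end{theorem}

\begin{proof}
We use the forcing notions $\bbP$ and $\bbC$ and the set $S_*$ of Claim \ref{force} below. For the standard facts on Easton iterations, L\'evy collapses and lifting of embeddings, see \cite{Cu}.

\stage{A}{The model.}
Call the ground model $\bV_0$. Choose increasing cardinals $\lambda_i$ $(i<\omega_1)$ with $\lambda_0=\theta$, each $\lambda_{i+1}$ supercompact, and $\lambda_i=(\sup_{i'<i}\lambda_{i'})^+$ for limit $i$. Let $\mu=\sup_i\lambda_i$ and $\kappa=\mu^+$.

First make a Laver preparation \cite{La}: an Easton iteration of length $\theta$ guided by a Laver function $\ell$. It acts only at stages $\alpha$ which are still inaccessible. There it forces with $\ell(\alpha)$ if this names an $\alpha$-directed closed forcing which preserves GCH and leaves no inaccessible in $(\alpha,|\ell(\alpha)|]$. In any case it then forces with $\Add(\alpha,\alpha^+)$. The preparation is $\theta$-c.c.\ and preserves GCH. The Cohen subsets give $\diamondsuit_T$ for every stationary subset $T$ of every inaccessible $\alpha<\theta$.

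Next force with $\Col(\theta,{<}\lambda_1)*\bbP*\bbR$, where $\bbR$ is the full support iteration of $\Col(\lambda_i,{<}\lambda_{i+1})$ for $1\le i<\omega_1$. Call the result $\bV$, and work there from now on. GCH holds, the regular cardinals in $[\theta,\mu)$ are the $\lambda_i$, and $\kappa=\theta^{+\omega_1+1}$. Since $\bbR$ adds no subsets of $\theta$, \ref{force}(2) and (3) hold in $\bV$. Let $\bbA=\bbC*\Add(\theta,\theta^+)$.

\begin{enumerate}
\item[$(*)_1$] For each regular $\nu<\mu$, some $\nu$-closed forcing makes every $\kappa$-almost free group of $\bV$ free.
\end{enumerate}
Take $i\ge1$ with $\lambda_i\ge\nu$, and a sufficiently strong supercompactness embedding $\bj$ with critical point $\lambda_{i+1}$. The forcing $\bj(\Col(\lambda_i,{<}\lambda_{i+1}))$ absorbs the part of $\bbR$ from $i$ on, with a $\lambda_i$-closed quotient. The image of the part after $i$ has a master condition. So a $\lambda_i$-closed forcing lifts $\bj$ to $\bj:\bV\to M$ with $\bj(\kappa)>\kappa$ and $\bj\rest\kappa\in M$. If $G\subseteq\kappa$ is $\kappa$-free, then $\bj[G]$ is a subgroup of $\bj(G)$ of size $<\bj(\kappa)$ in $M$, so it is free.

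\begin{enumerate}
\item[$(*)_2$] $\bbA$ is $\theta^+$-c.c.\ and adds no sequences of length $<\theta$. A $\kappa^+$-closed forcing over $\bV^{\bbA}$ adds an elementary $\bj:\bV^{\bbA}\to M$ with critical point $\theta$, $\bj(\theta)>\kappa$ and $\bj\rest\kappa\in M$. Hence $\bbA$ makes every $\kappa$-almost free group of $\bV$ free.
\end{enumerate}
Commute $\bbC$ with $\bbR$ and use \ref{force}(1). This shows that $\Col(\theta,{<}\lambda_1)*\bbP*\bbR*\bbC$ is equivalent to a $\theta$-directed closed forcing of size $\kappa$. It preserves GCH and leaves no inaccessible in $(\theta,\kappa]$. So we can choose a sufficiently strong $\bj$ such that the image of the preparation forces with it, followed by $\Add(\theta,\theta^+)$, at stage $\theta$, and next acts above $\kappa$. Force with the rest of that image, and then below a master condition. This is $\kappa^+$-closed and lifts $\bj$. Finally, $G$ remains $\theta$-free in $\bV^{\bbA}$, so $\bj[G]$ is free, and the last forcing adds no subsets of $\kappa$.

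Fix a matrix for $\mu$ in $\bV_0$. The next argument follows Magidor \cite{Ma}.
\begin{enumerate}
\item[$(*)_3$] If $\gamma<\kappa$ and $\cf\gamma\ge\theta$, then $\gamma$ is an increasing union of sets $U_j$ $(j<\omega_1)$ such that each subset of $U_j$ of size $<\cf\gamma$ is included in some $a(\beta,j')$ with $\beta<\gamma$.
\end{enumerate}
Let $\lambda\le\cf\gamma$ be $\theta$ or some $\lambda_{i+1}$. In $\bV_0$ take a $\lambda$-complete ultrafilter on $\gamma$ containing the end segments. Let $U^\lambda_j$ be the set of $\alpha$ lying in $a(\beta,j)$ for almost all $\beta$. These sets increase to $\gamma$. The whole forcing is a $\lambda$-c.c.\ forcing followed by one adding no sequences of length $<\lambda$. So a subset of $U^\lambda_j$ of size $<\lambda$ is covered by such a set from $\bV_0$, and hence by some $a(\beta,j)$.

This suffices if $\cf\gamma$ is itself such a $\lambda$. Otherwise $\cf\gamma=\lambda_i$ with $i$ a limit, and we put $U_j=\bigcap_{i'<i}U_j^{\lambda_{i'+1}}$. A subset of $U_j$ of size $<\lambda_i$ is covered by countably many sets $a(\beta_n,j)$. These lie in one $a(\beta,j')$, by the last property of a matrix.

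\stage{B}{$\kappa\in\Inc$.}
By \ref{free}, $S_*$ carries an almost free $\{\aleph_0\}$-system. Apply \ref{build}(1) to it and to a non-free $\aleph_1$-almost free group. We get a non-free member of $\cC_{\{\theta,\aleph_1\}}$ of size $\theta$. By \ref{build}(1) again, it suffices to find an almost free $\{\theta,\aleph_1\}$-system on a stationary subset of $\kappa$.

Choose $f_\delta:\omega_1\to\mu$ by recursion on $\delta<\kappa$, with $f_\delta(j)\ne f_\varepsilon(j)$ for $\varepsilon\in a(\delta,j)$. For $\delta\in S^\kappa_\theta$ let $\langle\delta_i:i<\theta\rangle$ increase to $\delta$, and let $\eta_\delta(i,j)$ code $(\delta_i,f_\delta\rest j)$. On the intersection $S$ of $S^\kappa_\theta$ with a club this is a separated system. By \ref{free} it remains to show $R=\emptyset$.

Suppose $\gamma\in R$, and let $C\subseteq\gamma$ be a club of type $\cf\gamma$. For a stationary set $U$ of $\delta\in C\cap S$, every $j$ has some $\varepsilon_j\in C\cap\delta$ with $f_\delta(j)=f_{\varepsilon_j}(j)$. We may assume that $U$ lies in one of the sets given by $(*)_3$. By Fodor's lemma, for almost all $\delta\in U$ the $\varepsilon_j$ can be taken in $U\cap\delta$. Choose such a $\delta$ for which also each $U\cap\alpha$, $\alpha<\delta$, lies in some $a(\beta,j')$ with $\beta<\delta$. As $\cf\delta>\omega_1$, the $\varepsilon_j$ all lie in one such set. So $\varepsilon_j\in a(\delta,j)$ for large $j$, against the choice of $f_\delta$.

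\stage{C}{Every $\kappa$-almost free $G$ is in $\cC_{\aleph_1}$.}
We may assume that $G$ has universe $\kappa$, and consider only $\delta$ for which $G_\delta=\delta$ is pure. By \ref{facts}(1) it suffices to show that, for club many $\delta$, all subgroups of $G/G_\delta$ of size $<\mu$ are in $\cC_{\aleph_1}$.

First, $\Gamma(G)\cap S^\kappa_\sigma$ is non-stationary for $\sigma<\theta$. Otherwise \ref{finite} gives a system on a stationary $S\subseteq S^\kappa_\sigma$, with $|I|<\theta$, whose set $R$ has finitely many cofinalities. Take $\bj$ from $(*)_2$ and put $\gamma=\sup\bj[\kappa]<\bj(\kappa)$. Let $C\in M$ be a club of $\gamma$. The set $\bj^{-1}[C]$ is unbounded in $\kappa$ and closed under suprema of length $<\theta$. As $S$ is still stationary, so is $S'=S\cap\bj^{-1}[C]$.

Take $\delta\in S'$ closed under the map sending $(u,\beta)$ to the first $\varepsilon\in S'$, if any, with $\eta_\varepsilon(u)=\beta$. Then $O(\delta,S'\cap\delta)=I$, so $O(\bj(\delta),C\cap\bj(S)\cap\bj(\delta))=I$ in $M$. Thus $\gamma\in\bj(R)$, and in $M$ its cofinality is $\kappa\in(\theta,\bj(\theta))$. By elementarity, $R$ as computed in $\bV^{\bbA}$ has members of unboundedly many cofinalities below $\theta$. These also belong to $R$ as computed in $\bV$, a contradiction.

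Now we treat $\cf\delta\ge\theta$. For each regular $\nu<\mu$ fix a forcing as in $(*)_1$ and a name for a basis of $G$. For club many $\delta$ there is a model $N$ containing these and the matrix, with $N\cap\kappa=\delta$. Fix such $\delta$ and $N$, a cofinal $e\subseteq\delta$ of type $\cf\delta$, the sets $U_j$ of $(*)_3$ for $\delta$, and a subgroup $H\subseteq G$ of size $<\mu$.

Let $j<\omega_1$, and list $e\cap U_j$ increasingly as $\langle\beta_i\rangle$. Each proper initial segment of this list is in $N$, because $N$ includes the power set of $a(\beta,j')$ for $\beta<\delta$. Take a regular $\nu<\mu$ above $|H|$, $\cf\delta$ and all $|a(\beta,j)|$. In the $\nu$-closed forcing, let $r_i$ be the $<^*$-first condition below the earlier ones which decides the basis expansions of all members of $a(\beta_i,j)$. Then $r_i\in N$, so the basis elements which occur lie in $G_\delta$.

Let $Y_j\subseteq G_\delta$ be the span of all these basis elements. A lower bound of the $r_i$ forces that $G/Y_j$ is free. So $H/(H\cap Y_j)$ is free, in $\bV$ as well, since it has size $<\nu$. Every $x\in G_\delta$ lies in $Y_j$ for all large $j$. By \ref{limit}, $H/(H\cap G_\delta)\in\cC_{\aleph_1}$.

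\stage{D}{Every $\kappa$-almost free $G$ is Whitehead.}
We know that $G\in\cC_{\aleph_1}$ and that $\bbA$ makes $G$ free. Both properties pass to slices by models $N\supseteq\theta+1$ containing a name for a basis. Indeed, by the $\theta^+$-c.c., $G\cap N$ is forced to be spanned by part of that basis. By slicing and \ref{facts}(3), it suffices to treat a group $G'$ of size $\le\theta$ with these two properties. By $(*)_2$ it is $\theta$-almost free.

The forcing $\bbA$ preserves every stationary $T\subseteq\theta\setminus S_*$. For $\bbC$ this is the usual argument. Take a continuous $\in$-chain of models $N_\beta$ of size $<\theta$ with $N_\beta\cap\theta\in\theta$, and $\delta\in T$ which is a limit of points $\beta$ with $N_\beta\cap\theta=\beta$. Choose a club $e\subseteq\delta$ of such points disjoint from $S_*$. As $\theta$ is inaccessible, $e\cap\beta\in N_{\beta+1}$. So along $e$ we can build a condition forcing $\delta$ into a given club. The second factor of $\bbA$ is $\theta$-closed.

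By \ref{facts}(2), $\Gamma(G')\setminus S_*$ is therefore non-stationary. So $G'$ is Whitehead by \ref{force}(2).

\stage{E}{$\kappa$ is the first.}
Stages B and D give $\boxdot_\kappa$. Let $\kappa'$ be the first cardinal with $\boxdot_{\kappa'}$. By \ref{main}(1) and the preparation, $\kappa'\ge\theta$. By \ref{force}(3), $\kappa'\ne\theta$. There is no inaccessible in $(\theta,\kappa]$, so \ref{main}(2) gives $\kappa'=\kappa$.
\end{proof}

\begin{claim}\label{force}
(GCH) Let $\theta$ be inaccessible. There is a $\theta^+$-c.c.\ forcing $\bbP$ of size $\theta^+$ which adds no sequences of length $<\theta$ and adds a non-reflecting stationary $S_*\subseteq S^\theta_{\aleph_0}$, such that:

\noindent 1) if $\bbC$ shoots a club through $\theta\setminus S_*$ by closed initial segments, then $\bbP*\bbC$ has a dense $\theta$-directed closed subset;

\noindent 2) $\bbP$ forces that every $\theta$-almost free $G\in\cC_{\aleph_1}$ with $\Gamma(G)\setminus S_*$ non-stationary is Whitehead;

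\noindent 3) $\bbP$ forces that some $\theta$-almost free group is not Whitehead.
\end{claim}

\begin{proof}
\mbox{}\stage{A}{The iteration.}
$\bbP=\bbP_{\theta^+}$ is an iteration with supports of size $<\theta$. Stronger conditions are smaller.

A condition in coordinate $0$ consists of a \emph{height} $\beta<\theta$, a set $s\subseteq\beta\cap S^\theta_{\aleph_0}$ which reflects at no ordinal $\le\beta$, and, for each $\delta\in s$, an increasing cofinal $\eta_\delta:\omega\to\delta$ and some $c_\delta\in{}^\omega2$. Extensions do not change these data on $\beta+1$. The union of the generic sets $s$ is $S_*$. Thus each condition forces that its height is not in $S_*$.

A \emph{task} is an extension $0\to\bbZ\to\hat G\to G\to0$, with underlying sets $G\subseteq\theta$ and $\hat G=G\times\bbZ$, together with a filtration of $G$ as follows: $G_0=0$, and for $\alpha<\beta$ the group $G_\beta/G_\alpha$ is in $\cC_{\aleph_1}$, and is free if $\alpha\notin S_*$. Each coordinate $\xi>0$ is assigned a $\bbP_\xi$-name of a task. A condition there consists of a height $\beta\notin S_*$, the restriction of the task to $G_\beta$, and a splitting over $G_\beta$. We view the splitting as a function $G_\beta\to\bbZ$. The order is extension. Every condition extends to every greater height outside $S_*$, so the generic splits the task.

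\stage{B}{Parts (1) and (2).}
Call $p$ \emph{flat} of height $\beta$ if all coordinates in its support are canonical names for ground model conditions of height $\beta$. Call a descending sequence of flat conditions \emph{continuous} if the heights increase and unions are taken at limits. The union of such a sequence of length $<\theta$ is a flat condition, because the heights form a closed set disjoint from $s$.

By induction on $\xi$, flat conditions are dense in $\bbP_\xi$, and hence $\bbP_\xi$ adds no sequences of length $<\theta$. At a successor step, alternate $\omega$ times between raising the height of the last coordinate and deciding it by a higher flat condition. At a limit of cofinality $<\theta$, use a continuous sequence along a cofinal set of coordinates. At other limits supports are bounded.

Flat conditions which agree on their common support are compatible. So a $\Delta$-system argument gives the $\theta^+$-c.c., and we can arrange by bookkeeping that every task is treated. The pairs $(p,\check d)\in\bbP*\bbC$ with $p$ flat of height $\max d$ witness (1).

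For (2), it suffices to give $G$ a filtration as in a task. By \ref{slice} it has a filtration with all quotients in $\cC_{\aleph_1}$. Let $C$ be a club disjoint from $\Gamma(G)\setminus S_*$, and let $C'$ be the set of limit points of $C\setminus S_*$. Put $G'_0=0$. For $\beta>0$ put $G'_\beta=G_\beta$ if $\beta=\sup(C'\cap\beta)$. Otherwise put $G'_\beta=G_\gamma$, where $\gamma$ is the first member of $C\setminus S_*$ above $\sup(C'\cap\beta)$. This filtration works.

\stage{C}{The group for (3).}
Let $G^*$ be generated by $x_\beta$ $(\beta<\theta)$ and $y_{\delta,n}$ $(\delta\in S_*,n<\omega)$, subject to $2y_{\delta,n+1}=y_{\delta,n}+x_{\eta_\delta(n)}$. By \ref{free} and the argument of \ref{build}(1), it is $\theta$-almost free. It would be free if $S_*$ were non-stationary. So it only remains to show that $G^*$ is not Whitehead.

Call $\langle k_n\rangle\in{}^\omega\bbZ$ \emph{solvable} if there are integers $y_n$ with $2y_{n+1}=y_n+k_n$ for all $n$. If (3) fails for $G^*$, there are a flat $p$ and a name $\dot f$ for a function $\theta\to\bbZ$ such that
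\[p\Vdash\text{``$\langle\dot f(\eta_\delta(n))+c_\delta(n):n<\omega\rangle$ is solvable for every $\delta\in S_*$''.}\]
For fixed $\langle k_n\rangle$, only countably many $c\in{}^\omega2$ make $\langle k_n+c(n)\rangle$ solvable, since $y_0$ determines $c$. List the functions ${}^{<\omega}2\to\bbZ$ as $\langle k^r:r\in{}^\omega2\rangle$. Choose $c^r\in{}^\omega2$ such that
\begin{enumerate}
\item[$\odot$] $\langle k^r(r\rest(n+1))+c^r(n):n<\omega\rangle$ is not solvable.
\end{enumerate}

\stage{D}{A tree of conditions.}
A \emph{request} is a partial function from $\theta$ to $\bbZ$. A \emph{plan of length $n$} is a function $b$ assigning to each $\xi<\theta^+$ a sequence of $n$ requests, numbered from $0$, all empty when $\xi=0$. Let $b^{[k]}$ be the plan which keeps the first $k$ requests in each coordinate.

We construct increasing ordinals $\beta_n<\theta$, sets $\cB_n$ of fewer than $\theta$ plans of length $n$, and conditions $p_b$ for $b\in\cB_n$. We start with the empty plan and $p$. Put $w_n=\bigcup_{b\in\cB_n}\supp(p_b)\setminus\{0\}$ and $\rho_n=|w_n|+|\beta_n|+\aleph_1$. The requirements are:
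\begin{enumerate}
\item[(a)] each $p_b$, $b\in\cB_n$, is flat of height $\beta_n$;
\item[(b)] if $b\rest\xi=b'\rest\xi$, then $p_b\rest\xi=p_{b'}\rest\xi$;
\item[(c)] $\cf\beta_{n+1}=\rho_n^+$, and $\cB_{n+1}$ consists of all $b$ with $b^{[n]}\in\cB_n$ whose last requests are empty outside $w_n$ and have domains included in one ordinal $<\beta_{n+1}$;
\item[(d)] for $b\in\cB_{n+1}$, $p_b\le p_{b^{[n]}}$ decides $\dot f(\beta_n)$, $w_n\subseteq\supp(p_b)$, and the splittings in $p_b$ have domains included in $\beta_{n+1}$;
\item[(e)] for $b\in\cB_{n+1}$ and $0<\xi\in\supp(p_{b^{[n]}})$, $p_b\rest\xi$ forces: if some extension of $p_{b^{[n]}}(\xi)$ includes the last request of $b(\xi)$, then $p_b(\xi)$ includes it.
\end{enumerate}

To pass from $n$ to $n+1$, first set $p_b=p_{b^{[n]}}$ for \emph{all} plans $b$ of length $n+1$ with $b^{[n]}\in\cB_n$. To \emph{treat} $b$ means to do the following three things.
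\begin{itemize}
\item At each $\xi$ as in (e) where $p_b(\xi)$ still has its initial value, extend it to a name which includes the request if this is possible.
\item Extend further to a flat $q$ which decides $\dot f(\beta_n)$ and has $w_n$ in its support. Its height should exceed all earlier heights and all ordinals in the domains of the splittings of the old $p_b$.
\item Replace $p_b$ by $q$, and each other $p_{b'}$ by $q\rest\Delta\cup p_{b'}\rest[\Delta,\theta^+)$, where $\Delta$ is the first coordinate at which $b$ and $b'$ differ.
\end{itemize}
This strengthens all conditions and preserves (b). It changes $p_{b'}(\xi)$ only when $b'\rest(\xi+1)=b\rest(\xi+1)$. So (e) holds at every coordinate which has been changed.

At a limit of fewer than $\theta$ treatments, take unions coordinatewise. Coordinate $0$ is common to all the $p_b$, and the heights used form a closed set disjoint from $s$. So its union is a condition of the limit height. Any other coordinate is eventually constant or reaches that same height. Hence the unions are conditions.

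Carry out $\rho_n^+$ rounds. In each round, treat in turn all $b$ whose last requests are empty outside $w_n$ and have domains included in the height reached at the start of the round. There are fewer than $\theta$ of them. Let $\beta_{n+1}$ be the final height. Each $b\in\cB_{n+1}$ is treated in all late rounds, so (a)--(e) hold.

\stage{E}{Continuations indexed by reals.}
Let $\delta=\sup_n\beta_n$ and $w=\bigcup_nw_n$. For $r\in{}^\omega2$ we find a plan $b_r$ of length $\omega$ and a condition $q_r$ such that:
\begin{enumerate}
\item[(f)] $b_r^{[n]}\in\cB_n$, and it depends only on $r\rest n$;
\item[(g)] $q_r\le p_{b_r^{[n]}}$ for all $n$;
\item[(h)] $q_r$ forces $\delta\in S_*$, $\eta_\delta=\langle\beta_n:n<\omega\rangle$ and $c_\delta=c^r$.
\end{enumerate}
We define $b_r(\xi)$ by recursion on $\xi\in w$, for all $r$ at once. Request number $n$ will be empty outside $w_n$, and will have size $\le\rho_n$ and domain included in $\beta_{n+1}$. By (c), the plans defined so far, completed by empty requests, then have their truncations in the sets $\cB_n$.

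For each $r$ we also build a continuous sequence of flat conditions $q_r^\xi\in\bbP_\xi$ with $q_r^\xi\le p_{b_r^{[n]}}\rest\xi$ for all $n$. By (b) this requirement involves only $b_r\rest\xi$. Start with the union of the coordinates $0$ of the tree, extended to height $\delta+1$ as (h) prescribes. At limits, and at the end, take unions.

Consider $\xi\in w$, and fix $m\ge1$ with $\xi\in w_{m-1}$. The first $m$ requests at $\xi$ are empty. Extend each $q_r^\xi$ to decide the task at $\xi$ up to $G_{\delta+1}$, and call this group $H_r$. For $n\ge m$, the task up to $G_{\beta_n}$ is already decided by $p_{b_r^{[n]}}\rest\xi$. So it depends only on $t=r\rest n$; call this group $G_t$.

Let $L$ and $L_n$ be the amalgams of Claim \ref{tree} below. That claim applies since the $\beta_n$ are forced to be outside $S_*$ and $G_{\delta+1}/G_\delta\in\cC_{\aleph_1}$. So each $L/L_n$ is free. As $L_m=\bigoplus_{|t|=m}G_t$ is free, so is $L$. The decided extensions by $\bbZ$ amalgamate to one extension of $L$, and we shall split it.

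Choose a summand $L'$ of $L$ which includes all the $L_n$ and has size $\le\sum_n\rho_n$. Fix bases of the groups $L'/L_k$. By closing under supports in these bases, write $L'$ as an increasing union of subgroups $X_n$ $(n\ge m)$ with $|X_n|\le\rho_n$ and all $L'/(L_k+X_n)$ free. Put $X_{m-1}=0$.

Once the first $n$ requests at $\xi$ are chosen, let $g_t$, for $t=r\rest n$, be the splitting over $G_t$ given by $p_{b_r^{[n]}}(\xi)$. We define increasing splittings $g_n$ over $L_n+X_{n-1}$ which extend the $g_t$ with $|t|=n$. This requirement determines $g_m$.

Given $g_n$, extend it to a splitting $g'$ over $L'$. For $|t|=n+1$ choose $Y_t\subseteq G_t$ of size $\le\rho_n$ such that the span of $\bigcup_tY_t$ includes $X_n\cap L_{n+1}$. For $r\supseteq t$, let request number $n$ of $b_r(\xi)$ be $g'\rest Y_t$. The splitting $g'\rest G_t$ shows that this request can be met. So by (e), $g_t$ agrees with $g'$ on $Y_t$. The $g_t$ therefore induce a splitting over $L_{n+1}$ which agrees with $g'$ on $L_n$ and on $X_n\cap L_{n+1}$. Together with $g'\rest X_n$ it defines $g_{n+1}$.

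The union of the $g_n$ is a splitting over $L'$, and it extends to $L$. Its restriction to $H_r$ is a condition of height $\delta+1$ extending all $p_{b_r^{[n]}}(\xi)$. Append it to $q_r^\xi$ and extend to a flat condition of $\bbP_{\xi+1}$. This completes the recursion.

\stage{F}{The contradiction.}
By (d) and (f) there is one function $k:{}^{<\omega}2\to\bbZ$ such that every $q_r$ forces $\dot f(\beta_n)=k(r\rest(n+1))$ for all $n$. Take $r$ with $k=k^r$. Then $q_r\le p$, (h) and $\odot$ contradict the choice of $p$.
\end{proof}

\begin{claim}\label{tree}
(CH) Let $G_t$ $(t\in{}^{<\omega}2,\ |t|\ge m)$ be groups increasing along the tree. For $r\in{}^\omega2$ let $H_r\supseteq G_r:=\bigcup_nG_{r\rest n}$. Suppose that each $H_r/G_{r\rest n}$ is free and each $H_r/G_r$ is in $\cC_{\aleph_1}$. Let $L$ be the free amalgam (colimit) of all these groups, and $L_n\subseteq L$ that of the $G_t$ with $|t|\le n$. Then $L/L_n$ is free for $n\ge m$.
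\end{claim}

\begin{proof}
$L/L_n$ is the direct sum, over $|t|=n$, of the amalgams of the groups above $t$ taken modulo $G_t$. So we may assume $m=n=0$ and $G_\emptyset=0$, and must show that $L$ is free. By CH and \ref{slice}, slices by models including $\omega_1+1$ preserve the hypotheses and commute with the amalgam. So we may assume that all the groups have size $\le\aleph_1$.

Now it suffices to show that $\bar L$ is free for countable models $N\subseteq N'$ containing the data. This slice is the amalgam of the slices $\bar G_t$ and of groups $\bar H_r$ for $r\in N'$. For $r\in N$, $\bar H_r$ is the slice of $H_r$. For $r\in N'\setminus N$ it is $(H_r\cap N')/\bigcup_n(G_{r\rest n}\cap N)$.

In both cases every $\bar H_r/\bar G_{r\rest n}$ is free. In the first case it is a slice of a free group. In the second case each $\bar G_{r\rest(k+1)}/\bar G_{r\rest k}$ is a slice of a free group, and $\bar H_r/\bigcup_k\bar G_{r\rest k}$ is a countable subgroup of the $\aleph_1$-free group $H_r/G_r$.

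List the reals of $N'$ in type $\omega$ and adjoin the groups $\bar H_r$ one at a time. Each new branch leaves the earlier ones at some finite level $n$, and the quotient at that step is $\bar H_r/\bar G_{r\rest n}$. Hence $\bar L$ is free.
\end{proof}

\end{document}
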